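# Univalent Completions and Their Limits: Extension Types, Indiscernibility, and Gluing in Two-Level Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Univalent structures* extend the idea of a univalent category to any signature with dependent sorts. The identifications between two elements are required to be the ways in which the rest of the structure fails to tell them apart. Ahrens, North, Shulman, and Tsementzis proved that a split-surjective equivalence between univalent structures is an identification. They left open whether the splitting is needed, and whether every structure has a univalent completion generalizing the Rezk completion.

We answer both questions. The splitting is needed for a signature of height four, and a structure of height three can fail to have a completion. Both heights are optimal.

We then construct completions. For theories over finite signatures that satisfy a locality condition, effective quotients by indiscernibility are governed by one test: adding a copy of a single element must not change the indiscernibilities. If a theory passes this test, every model has a contractible type of completions, and the splitting can be dropped. The proof uses Kraus's description of extension types as strict fibers in two-level type theory.

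## 1. Introduction

**Univalent structures.** A category in homotopy type theory (HoTT) is *univalent* if its isomorphisms are the identifications between its objects. Two theorems of Ahrens, Kapulkin, and Shulman [2] make this notion work. A fully faithful and essentially surjective functor between univalent categories is an equivalence, even if no preimages are chosen. Moreover, every category admits such a functor into a univalent category, its *Rezk completion*.

Ahrens, North, Shulman, and Tsementzis [3, 4] define univalence for structures over arbitrary signatures with dependent sorts. They replace isomorphism by *indiscernibility*, a notion derived from the signature alone. Their univalence principle says that a morphism out of a univalent structure is an identification if it is *split* surjective at every sort.

**Two questions.** Call a morphism a *weak equivalence* if it is merely surjective at every sort. The following problems are raised in [3, 4] and, to our knowledge, have remained open.

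1. Can the splitting be removed? That is, is every weak equivalence between univalent structures an identification?
2. Does the Rezk completion generalize, so that every structure can be turned into a univalent one?

Both answers turn out to be negative, for a common reason. An indiscernibility is tested against all other elements of the structure. It can therefore depend on how many copies of those elements are present, which weak equivalences do not preserve. Our positive result shows that completions exist and are unique once this dependence is excluded.

**Extension types, and how they help.** Kraus [8] observes that the extension types of Riehl and Shulman [12] are definable in two-level type theory (2LTT), as strict fibers of restriction along cofibrations. Such a fiber has strict boundary conditions and the homotopy type of the homotopy fiber. Applied to a univalent universe, this makes the data of a Glue type contractible.

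We apply the same idea to the type of structures. The ways of adjoining one element to a structure form an extension type, and indiscernibility is its identity type. This suggests a candidate for each completed sort, namely the image of the old sort in the extension type.

The difficulty is to define the sorts that depend on *several* new elements, coherently in all dimensions. Strict boundaries solve this problem. The extension types for finitely many new elements form a strict diagram, and we glue along that diagram in one step.

**Contributions.**

- We give a consistent first-order theory of height three with no univalent model (Theorem 3.1). Its models have no completion. In height two, every structure has one (Corollary 5.6).
- We give two non-identical univalent structures of height four that are related by a weak equivalence (Theorem 3.4). This cannot happen in height three (Proposition 3.5).
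- We show that a Segal condition makes the type of effective quotients of a sort contractible (Theorem 4.6). For local theories, this condition is equivalent to invariance under a single duplication (Theorem 5.2).
- We deduce that every model of a local theory with this property has a contractible type of completions (Theorem 5.3), and that the splitting is then unnecessary (Corollary 5.4).

**Related work.** *Signatures and indiscernibility.* Signatures and weak equivalences come from Makkai's first-order logic with dependent sorts [11]. Indiscernibility and univalence are those of [3, 4]. Families over inverse diagrams are developed in [14, 5].

*Completions.* Taking the image of a Yoneda embedding is the method of [2]. Completions have been built separately for monoidal categories [17], enriched categories [16], and locally univalent bicategories [1]. In height two, our construction is the classical quotient by Leibniz equivalence. Capriotti and Kraus [7] use Segal conditions to define univalent higher categories, and Bocquet [6] constructs strict Rezk completions of models of HoTT. We know of no earlier construction for general signatures.

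*Duality.* The pairing in Theorem 3.4 is a familiar one, the self-duality of $\mathbb Z/2$ expressed through the cup product.

## 2. Indiscernibility as equality in an extension type

This section fixes the setting and restates the definitions of [4] in terms of extension types.

### 2.1. Background: two-level type theory

We work in 2LTT [5], with the conventions of [8]. The inner level is HoTT with univalent universes and pushouts. The outer level has a strict equality, which we write as $\equiv$ and coerce along silently. An outer type is *fibrant* if it is strictly isomorphic to an inner type. A *fibration* is a map whose strict fibers are fibrant. We fix an inner universe $\mathcal U$ of *small* types and use two known facts.

- **(A)** For a fibration with fibrant codomain, the canonical map from a strict fiber to the homotopy fiber is an equivalence [8, Lemma 2.2].
- **(B)** The image of a map from a small type into a type with essentially small identity types is essentially small [13].

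A *shape* is an outer type strictly isomorphic to a finite strict sum $D_1+^s\dots+^sD_r$ of fibrant types. Finite outer sets are shapes. Shapes are closed under $+^s$, finite products, and $\Sigma$-types of fibrant families. A product of fibrant types over a shape is a finite product of inner $\Pi$-types. It is therefore fibrant, and such products preserve equivalences and propositions. The only cofibrations we need are the inclusions $D\hookrightarrow D+^sD'$.

A map of shapes $\phi:D\to D'$ is *acyclic* if precomposition $\prod_{D'}P\to\prod_DP\phi$ is an equivalence for every fibrant family $P$. Equivalences of fibrant types are acyclic. So is the map from a strict sum of fibrant types to their inner sum. Acyclic maps are closed under composition and finite sums. By currying, they are also closed under finite products and under forming the $\Sigma$-type of a fibrant family over the codomain.

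### 2.2. Families over diagrams

A *signature* is a finite outer category in which every chain of non-identity arrows is finite. Its objects are called *sorts*. The *rank* of a sort is the length of the longest such chain starting at it, and the *height* of the signature is the number of ranks. We fix a listing of the sorts by increasing rank. The words *earlier* and *later* refer to this listing.

A *diagram* $D$ is a strict functor from a signature to shapes. A *family* $E$ over $D$ assigns, by recursion on the sort $L$, a small type $E_L(d,\zeta)$ to each $d:D(L)$ and each *boundary* $\zeta:\mathsf{Bd}_L(E,d)$. A boundary is a tuple indexed by the non-identity arrows $u:L\to L'$, with
$$\zeta_u:E_{L'}\bigl(ud,(\zeta_{u'u})_{u'}\bigr).$$
Boundaries form an iterated $\Sigma$-type. The families form a fibrant type $\mathsf{Fam}(D)$, and substitution makes $\mathsf{Fam}$ a strict contravariant functor.

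**Lemma 2.1** (Restriction of families). *Let $\phi:D'\to D$ be a strict natural transformation of diagrams.*

1. *If every $\phi_L$ is acyclic, then $\phi^*:\mathsf{Fam}(D)\to\mathsf{Fam}(D')$ is an equivalence.*
2. *Suppose every $\phi_L$ is an inclusion $D'(L)\hookrightarrow D'(L)+^sD''(L)$ of shapes, and call the elements of $D''(L)$ new. Then $\phi^*$ is a fibration. An element of a strict fiber is a choice of the types $E_L(d,\zeta)$ for new $d$.*
3. *In such a fiber, an identification $E=E'$ consists of equivalences $E_L(d,\zeta)\simeq E'_L(d,\zeta')$ for new $d$. Here $\zeta'$ is the image of $\zeta$ under the equivalences at earlier sorts, with the identity used over old elements. If $D$ is small, these identity types are essentially small.*

*Proof.* We use induction on the number of sorts. Let $L$ be the last sort, and write $\mathsf{Fam}^-$ for families on the other sorts. Then
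$$\mathsf{Fam}(D)\equiv\Sigma\bigl(E:\mathsf{Fam}^-(D)\bigr).\ \textstyle\prod_{d:D(L)}\bigl(\mathsf{Bd}_L(E,d)\to\mathcal U\bigr).$$
The map $\phi^*$ restricts the first component and precomposes the second with $\phi_L$. This gives (1) and (2). Part (3) follows from the description in (2) by function extensionality and univalence. ∎

### 2.3. Structures and their extensions

A *structure* $M$ is a family over the terminal diagram. We write $MK(\xi)$ for its type of elements of sort $K$ with boundary $\xi$. A *morphism* $f:M\to N$ consists of functions $MK(\xi)\to NK(f\xi)$, where $f$ acts on boundaries componentwise.

A morphism is a *weak equivalence* if all these functions are surjective, and a *levelwise equivalence* if they are all equivalences. By univalence, the levelwise equivalences are the identifications between structures.

Fix a sort $K$ and a structure $B$ on the earlier sorts. Let $T$ be the type of boundaries of $K$ in $B$, and let $I$ be the full subcategory of later sorts. For $L\in I$, we write

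- $F(L)$ for the finite set of arrows $L\to K$, the *slots* of $L$;
- $V(L)$ for the type of partial boundaries indexed by the arrows from $L$ to sorts earlier than $K$.

Each $\beta:V(L)$ determines a boundary $\beta_i:T$ for every slot $i$. A structure extending $B$ consists of a family $X:T\to\mathcal U$ together with a family over the diagram
$$L\mapsto\Sigma(\beta:V(L)).\ \textstyle\prod_{i}X(\beta_i)\tag{1}$$
on $I$.

We want to adjoin single points to $X$, so we allow any shape $Y$ with a map $\tau:Y\to T$. Put
$$W(L,t):\equiv\Sigma(\beta:V(L)).\ \textstyle\prod_i(t_i=\beta_i),\qquad \widehat Y(L):\equiv\Sigma(z:F(L)\to Y).\ W(L,\tau z),$$
and let $S(Y):\equiv\mathsf{Fam}(\widehat Y)$. Arrows of $I$ act on $\widehat Y$ by reindexing.

From now on, shapes lie over $T$ and maps between them commute strictly with $\tau$. Thus $S$ is a strict contravariant functor. By Lemma 2.1(1), it sends acyclic maps to equivalences.

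We identify a family $X:T\to\mathcal U$ with its total space. Inserting reflexivity paths gives a levelwise equivalence from diagram (1) to $\widehat X$, strictly natural in $X$. We may therefore write structures as triples $(B,X,s)$ with $s:S(X)$.

**Definition 2.2** (Extension type). For $y:S(Y)$ and a shape $Z$, let
$$\mathsf{Ext}_y(Z):\equiv\Sigma\bigl(E:S(Y+^sZ)\bigr).\ (E|_Y\equiv y).$$
If $Z$ is a finite set $F$ with $t:F\to T$, we write $\mathsf{Ext}_y(t)$. If $Z$ is a single point $*$ over $\xi$, we write $\mathsf{Ext}_y(\xi)$.

The tuples that lie entirely in $Y$ form a strict summand of all tuples in $Y+^sZ$. Hence $\mathsf{Ext}_y(Z)$ is fibrant by Lemma 2.1(2). By (A), we may also present its elements as pairs $(E,\delta)$ with $\delta:E|_Y=y$. We use both presentations.

A tuple $a:\prod_iX(t_i)$ determines the extension by copies of its entries,
$$\partial a:\equiv[\mathrm{id},a]^*s:\mathsf{Ext}_s(t).$$
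An extension is *representable* if it is merely equal to some $\partial a$. We write $\mathsf{Rep}_s(t)$ for the subtype of representable extensions.

**Definition 2.3** (Indiscernibility and univalence). For $a,b:X(\xi)$, the type of *indiscernibilities* is
$$(a\asymp b):\equiv\bigl(\partial a=_{\mathsf{Ext}_s(\xi)}\partial b\bigr).$$
The structure is *univalent at $K$* if every $\partial:X(\xi)\to\mathsf{Ext}_s(\xi)$ is an embedding. It is *univalent* if this holds at all sorts. A *completion* of $M$ is a univalent structure $N$ together with a weak equivalence $M\to N$.

**Remark 2.4.** This is the definition of [3, 4]. There one adjoins the family $t\mapsto(\xi=t)$ by an inner sum, and takes identity types in the homotopy fiber of restriction. The map
$$X+^s\{*\}\to X+(\xi=-)$$
is acyclic, so the two notions agree by (A). Later sorts of the same rank as $K$ have no slots, so the listing does not matter.

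An *elementary weak equivalence at $K$* is a morphism $(B,X,k^*y)\to(B,Y,y)$, where $k:X\to Y$ is a fiberwise surjection of small families. Put $s:\equiv k^*y$ and $k^\sharp:\equiv(k+^s\mathrm{id})^*$. We obtain maps
$$Y(\xi)\xrightarrow{\ \partial\ }\mathsf{Ext}_y(\xi)\xrightarrow{\ k^\sharp\ }\mathsf{Ext}_s(\xi),$$
whose composite is $e_y(z):\equiv[k,z]^*y$. Note that $e_y(ka)\equiv\partial a$.

We say that $k$ *preserves indiscernibility* if $k^\sharp$ induces equivalences $(ka\asymp kb)\to(a\asymp b)$. We say that $k$ is *effective* if $e_y$ is an embedding. Effectivity means that the identifications $ka=kb$ are exactly the indiscernibilities $a\asymp b$.

Finally, a *theory* is a property of structures that is preserved and reflected by weak equivalences. First-order sentences with dependent sorts define theories [11]. This follows by induction on formulas, since a quantifier over a type can be computed along any surjection onto it.

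## 3. Two counterexamples

We now answer the two questions as they were posed. All arguments in this section take place at the inner level.

### 3.1. A structure without a completion

Consider the signature of multigraphs with equality. It has sorts $O$, $A(x,y)$ for $x,y:O$, and $\mathsf{Eq}(u,v)$ for $u,v:A(x,y)$. Let $\mathcal T_2$ state that $O$ is inhabited and that $\mathsf{Eq}$ is an equivalence relation with exactly two classes on each $A(x,y)$. The graph with one vertex and two loops is a model.

**Theorem 3.1** (Completions need not exist). *The theory $\mathcal T_2$ has no univalent model. Hence the graph with two loops has no completion, and no zigzag of weak equivalences connects it to a univalent structure.*

*Proof.* Suppose we have a univalent model. No sort depends on $\mathsf{Eq}$, so univalence at $\mathsf{Eq}$ says that its values are propositions. Indiscernibilities at $A$ are then propositions, and so each $A(x,y)$ is a set.

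Suppose $\mathsf{Eq}(u,v)$ holds for $u,v:A(\xi)$. Let $g_u,g_v:A(t)+(\xi=t)\to A(t)$ be the maps that send the new point to $u$ and to $v$. By path induction, $\mathsf{Eq}(g_uw,g_vw)$ holds for all $w$. Hence $\mathsf{Eq}(g_uw,g_uw')$ is equivalent to $\mathsf{Eq}(g_vw,g_vw')$. This gives $u\asymp v$, and therefore $u=v$. So $\mathsf{Eq}$ is equality, and each $A(x,y)$ has exactly two elements.

Take $a:O$. By Lemma 2.1(3), an indiscernibility $a\asymp b$ is a triple of bijections
$$\textstyle\prod_yA(a,y)\simeq A(b,y),\qquad\prod_xA(x,a)\simeq A(x,b),\qquad A(a,a)\simeq A(b,b).$$
Suppose it comes from a path $a=b$. By path induction, the third bijection is then the composite $A(a,a)\to A(b,a)\to A(b,b)$ of the first two.

Now let $b$ be $a$, take identities for the first two bijections, and take the swap for the third. This indiscernibility does not come from a path, which contradicts univalence at $O$. ∎

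**Remark 3.2.** One could ask for a reflection into univalent structures instead. This fails already for a sort $O$ with a predicate $P$, where univalence says that $P$ embeds $O$ into the type of propositions.

Let $M$ have two points and empty $P$. It maps to the one-point structure with empty $P$. So $P$ is empty in any reflection of $M$, and the reflection identifies the two points. But $M$ also maps injectively to the univalent structure with two points, exactly one of which satisfies $P$.

### 3.2. A weak equivalence that is not an equivalence

The second signature has height four. Its sorts are

- $\mathsf{Row}$ and $\mathsf{Col}$;
- $A(x,y)$ for $x:\mathsf{Row}$ and $y:\mathsf{Col}$;
- $H(u,v)$ for $u,v:A(x,y)$;
- $C(h_1,h_2,h_3)$ for $h_1:H(u,v)$, $h_2:H(v,w)$, and $h_3:H(u,w)$.

A *matrix* is a family $A:\mathsf{Row}\times\mathsf{Col}\to\mathcal U$ of 1-types. It determines a structure by $H(u,v):\equiv(u=v)$ and $C(h_1,h_2,h_3):\equiv(h_1\cdot h_2=h_3)$.

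**Lemma 3.3** (Univalent matrices). *A matrix is univalent if and only if both transposes $\mathsf{Row}\to(\mathsf{Col}\to\mathcal U)$ and $\mathsf{Col}\to(\mathsf{Row}\to\mathcal U)$ are embeddings.*

*Proof.* The values of $C$ are propositions, so the structure is univalent at $C$. At $H$, both $h=h'$ and $h\asymp h'$ are propositions. The latter implies the former, by testing against $C(-,\mathsf{refl},h)$.

For the sort $A$, let $a,b:A(\xi)$, and define $g_a,g_b:A(t)+(\xi=t)\to A(t)$ as in Theorem 3.1. An indiscernibility is a family of bijections
$$\phi_{u,v}:(g_au=g_av)\simeq(g_bu=g_bv)$$
that preserves composition and is the identity when $u$ and $v$ are both old. Such families form a set.

Write $\bar u$ for $g_au$, regarded as an old element, and put $\epsilon_u:\equiv\phi_{\bar u,u}(\mathsf{refl})$. Preservation of composition on the triples $(\bar u,u,v)$ and $(\bar u,\bar v,v)$ gives
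$$\epsilon_u\cdot\phi_{u,v}(h)=\phi_{\bar u,v}(h)=h\cdot\epsilon_v .\tag{2}$$
So $\epsilon$ determines $\phi$. On old elements, $\epsilon$ is reflexivity. On new elements it is determined by $\epsilon_*:a=b$, by path induction.

The map $\phi\mapsto\epsilon_*$ is therefore injective. It is also a retraction of $\mathsf{ap}_\partial$. Hence $\mathsf{ap}_\partial$ is a bijection, and the structure is univalent at $A$.

It remains to treat $\mathsf{Row}$, since $\mathsf{Col}$ is symmetric. Let $\mathcal G$ be the type of triples $(A,H,C)$ without parameters. The extension type at $\mathsf{Row}$ is $\mathsf{Col}\to\mathcal G$. It suffices to show that the map from 1-types to $\mathcal G$ is an embedding.

An identification in $\mathcal G$ between two 1-types is an equivalence $g$ together with composition-preserving bijections $(u=v)\simeq(gu=gv)$. Such bijections preserve $\mathsf{refl}$, so they equal $\mathsf{ap}_g$ by path induction. As they form a set, the choice of them is contractible. ∎

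Let $G_n$ be the Eilenberg–Mac Lane space $K(\mathbb Z/2,n)$. We use the following standard facts [9, 10].

- We have $\Omega G_2\simeq G_1$, and $G_2$ has a commutative addition with invertible translations.
- For connected $Z$ and any base point, $\pi_2(Z\to G_2)\cong\mathbb Z/2$ by evaluation, and $\pi_1(Z\to G_2)\cong\mathrm{Hom}(\pi_1Z,\mathbb Z/2)$.
- The cup product $\smile:G_1\times G_1\to G_2$ is commutative. Its transpose $G_1\to(G_1\to_*G_2)$ is pointed, and induces on $\pi_1$ the isomorphism $\mathbb Z/2\cong\mathrm{Hom}(\mathbb Z/2,\mathbb Z/2)$.

**Theorem 3.4** (The splitting is necessary). *There is a weak equivalence $M\to N$ between univalent structures of height four such that $M\neq N$.*

*Proof.* The family $P(s):\equiv(\mathsf{pt}=s)$ of 1-types is an embedding $G_2\to\mathcal U$. Indeed, on loop spaces it induces a section of the evaluation map $(G_1\simeq G_1)\to G_1$. The fiber of this evaluation is the automorphism group of $\mathbb Z/2$, which is trivial. Since $G_1$ and $G_2$ are connected, the claim follows.

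Let $Z:\equiv G_2\times G_1$, and define the symmetric pairing
$$\mu:Z\times Z\to G_2,\qquad\mu\bigl((s,a),(t,b)\bigr):\equiv s+t+a\smile b .$$
Let $N$ be the matrix $P\circ\mu$, with $\mathsf{Row}$ and $\mathsf{Col}$ both equal to $Z$. Let $M$ be its pullback along the inclusion $G_2\to Z$ in both variables. The pairing of $M$ is $s+t$.

The inclusion is surjective because $G_1$ is connected. So $M\to N$ is a weak equivalence. Since $G_2$ is simply connected and $Z$ is not, $M\neq N$.

By Lemma 3.3 and symmetry, it remains to show that the transposes
$$G_2\to(G_2\to G_2)\qquad\text{and}\qquad Z\to(Z\to G_2)$$
are embeddings. Both are maps from a connected 2-type to a 2-type. By Whitehead's theorem for truncated types [15, §8.8], it suffices to check that they are bijective on $\pi_2$ and $\pi_1$.

For $\pi_2$, compose with evaluation at the base point. The results are the identity of $G_2$ and the projection $Z\to G_2$, which are bijective on $\pi_2$.

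For the first transpose, both fundamental groups are trivial. For the second, both have two elements, so we only need injectivity. Restricting both variables to $G_1$ gives the composite
$$G_1\to(G_1\to_*G_2)\to(G_1\to G_2)$$
defined by the cup product. Its first map is bijective on $\pi_1$. Its second map is injective on $\pi_1$, being the fiber inclusion of an evaluation map that has a section. ∎

The counterexample holds in HoTT itself, so it persists under excluded middle and the axiom of choice. It also shows that completions need not be unique, as $M$ and $N$ are both completions of $M$.

**Proposition 3.5** (Height four is optimal). *In height at most three, a weak equivalence $f:M\to N$ between univalent structures is a levelwise equivalence.*

*Proof.* By Lemma 2.1(3), the sorts of rank two are propositions in both structures, and the sorts of rank one are sets.

Fix $K$, and assume inductively that $f$ is an equivalence at all later sorts. Pull $N$ back along $f$ at the earlier sorts. This turns $f$ into an elementary weak equivalence at $K$, and gives maps
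$$(a=b)\xrightarrow{\mathsf{ap}_f}(fa=fb)\xrightarrow{\mathsf{ap}_{e_y}}(a\asymp b).$$
Their composite is an equivalence, because $M$ is univalent. If $K$ has positive rank, the first two types are propositions, so $\mathsf{ap}_f$ is an equivalence.

Suppose $K$ has rank zero. By univalence of $N$, a path $fa=fb$ is determined by the bijections it induces at sorts of rank one. The map $\mathsf{ap}_{e_y}$ records these bijections at all tuples that come from $M$. Equality of bijections between sets is a proposition, and $f$ is surjective on tuples. So $\mathsf{ap}_{e_y}$ is an injection of sets. It has a section, so it is a bijection, and hence so is $\mathsf{ap}_f$.

In both cases, $f$ is a surjective embedding at $K$. ∎

## 4. Gluing indiscernible elements

In this section we complete a single sort. We fix $(B,X,s)$ as in Section 2.3 and make no univalence assumption on it.

### 4.1. The Segal condition

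An extension $E:\mathsf{Ext}_s(t)$ by several points restricts to an extension $E|_i:\mathsf{Ext}_s(t_i)$ by each of them. For tuples $a$ and $b$, this gives a map
$$\rho:(\partial a=\partial b)\to\textstyle\prod_i(a_i\asymp b_i).$$

**Definition 4.1** (Segal condition). We call $s$ *Segal* if $\rho$ is an equivalence for all $L\in I$, all $t:F(L)\to T$, and all $a,b:\prod_iX(t_i)$.

In this case, the restriction map
$$\mathsf{Rep}_s(t)\to\textstyle\prod_i\mathsf{Rep}_s(t_i)\tag{3}$$
is an embedding. It is surjective by finite choice, so it is an equivalence.

Let $c$ be a finite tuple over $t$. The strict fiber of $\mathsf{Ext}_s(t,\xi)\to\mathsf{Ext}_s(t)$ over $\partial c$ is $\mathsf{Ext}_{\partial c}(\xi)$. This is the composition law for extension types [8, Lemma 3.7]. Forgetting the copies of $c$ gives maps
$$r:\bigl(\partial(c,a)=_{\mathsf{Ext}_{\partial c}(\xi)}\partial(c,b)\bigr)\to(a\asymp b).$$

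**Lemma 4.2** (Copies and the Segal condition). *If all the maps $r$ are equivalences, then $s$ is Segal.*

*Proof.* We treat tuples of every finite length.

First, $\rho$ is surjective. Suppose two tuples differ only at position $i$, and let $c$ consist of their other entries. An indiscernibility at position $i$ lifts along $r$. The lift lies in a strict fiber over $\partial c$, so its components at the other positions are reflexivities. In general, we change one position at a time and concatenate the lifts.

Since $\rho$ preserves concatenation, each of its fibers is now equivalent to the fiber over $\mathsf{refl}$ for two equal tuples. We show by induction on the length that this fiber is contractible. For the empty tuple, the extension type is contractible. For a tuple $(c,a)$, the map $\rho$ factors as
$$\bigl(\partial(c,a)=\partial(c,a)\bigr)\to(\partial c=\partial c)\times(a\asymp a)\to\textstyle\prod_i(c_i\asymp c_i)\times(a\asymp a).$$
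By (A), the fiber of the first map over $\mathsf{refl}$ is the fiber of $r$ over $\mathsf{refl}$, which is contractible. The fiber of the second map over $\mathsf{refl}$ is contractible by induction. ∎

### 4.2. The generic family and its charts

Assume that $s$ is Segal. An *image* is a family $Q:T\to\mathcal U$ together with embeddings $e:Q(\xi)\to\mathsf{Ext}_s(\xi)$ whose image is $\mathsf{Rep}_s(\xi)$. Images exist by Lemma 2.1(3) and (B). By univalence, they form a contractible type. We fix one, and aim to construct an element of $S(Q)$.

Define a diagram $R$ on $I$. An element of $R(L)$ consists of

1. an element $(x,w):\widehat Q(L)$, for which we put $t:\equiv\tau x$;
2. an extension $E:\mathsf{Ext}_s(t)$;
3. a path $E|_i=e(x_i)$ for every slot $i$;
4. a proof that $E|_u$ is representable, for every arrow $u:L\to L'$ of $I$, including the identity.

Here $E|_u$ is the restriction of $E$ along the map $F(u):F(L')\to F(L)$, which need not be injective.

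An arrow $u$ acts on the first item as in $\widehat Q$, sends $E$ to $E|_u$, and reindexes the last two items. These actions are strictly functorial. This uses the strict boundary condition on $E$, and it is also the reason for recording one proof per arrow in the fourth item. Let $p:R\to\widehat Q$ be the projection.

The diagram $R$ carries a *generic family* $v$, obtained by evaluating $E$ at the tuple of its new points:
$$v_L(x,w,E,\dots):\equiv E_L(\mathsf{inr},w).$$
For $u:L\to L'$, we have
$$(E|_u)_{L'}(\mathsf{inr},uw)\equiv E_{L'}\bigl(u(\mathsf{inr},w)\bigr).$$
By induction on $L$, the boundaries of $v$ are therefore strictly the boundaries of $E$ at $(\mathsf{inr},w)$. So $v:\mathsf{Fam}(R)$ is well defined.

**Lemma 4.3** (Gluing). *The type of pairs $(q,\gamma)$ with $q:S(Q)$ and $\gamma:p^*q=v$ is contractible.*

*Proof.* Restrictions of representable extensions are representable. The fourth item therefore just says that $E$ is representable. Each fiber of $p$ is thus equivalent to a fiber of the equivalence (3). Hence $p$ is a levelwise equivalence, and $p^*$ is an equivalence by Lemma 2.1(1). ∎

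Fix such a pair $(q,\gamma)$. To compute with $q$, we construct strict maps into $R$.

**Definition 4.4** (Chart). Let $k:X\to Y$ be a map to a shape, and let $y:S(Y)$ satisfy $k^*y\equiv s$. A *chart* on $(k,y)$ consists of

- a map $g:Y\to Q$;
- paths $\kappa_z:[k,z]^*y=e(gz)$ for $z:Y$;
- proofs $\pi_{L,z}$ that $[k,z]^*y$ is representable, for $L\in I$ and $z:F(L)\to Y$.

The charts on $(k,y)$ form a proposition, because $e$ is an embedding. A chart exists whenever $k$ is a fiberwise surjection of small families. In that case every finite tuple is merely of the form $ka$, and $[k,ka]^*y\equiv\partial a$.

If $k$ factors as $mk_0$ for some $m:Y_0\to Y$, then precomposition with $m$ *restricts* a chart to a chart on $(k_0,m^*y)$.

**Lemma 4.5** (Computing with charts). *Every chart determines a path $\gamma_Y:g^*q=y$ with the following properties.*

1. *For the restriction of a chart along $m:Y_0\to Y$, we have $\gamma_{Y_0}=\mathsf{ap}_{m^*}\gamma_Y$.*
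2. *Let $Y$ be a small family. If $E:\mathsf{Rep}_y(\xi)$ and $x:Q(\xi)$ satisfy $k^\sharp E=e(x)$, then $([g,x]^*q,\gamma_Y)=E$ in $\mathsf{Ext}_y(\xi)$.*

*Proof.* Define $\sigma:\widehat Y\to R$ by
$$\sigma(z,w):\equiv\Bigl((gz,w),\ [k,z]^*y,\ (\kappa_{z_i})_i,\ (\pi_{L',\,z\circ F(u)})_{u:L\to L'}\Bigr).$$
This map is strictly natural, and $p\sigma\equiv\widehat g$. Moreover $\sigma^*v\equiv y$, because
$$([k,z]^*y)_L(\mathsf{inr},w)\equiv y_L(z,w).$$
We set $\gamma_Y:\equiv\mathsf{ap}_{\sigma^*}\gamma$.

The map that belongs to a restricted chart is strictly equal to $\sigma\widehat m$. This proves (1).

For (2), we extend the chart strictly along $Y\hookrightarrow Y+^s\{*\}$, to a chart on $(\mathsf{inl}\circ k,E)$. Send the new point to $x$, and let $\kappa_*$ be the given path. For tuples that lie in $Y$, keep the old proofs.

Let $z$ be any other tuple. The extension $E$ is merely of the form $\partial z_0$. So $[\mathsf{inl}\circ k,z]^*E$ is merely equal to $[k,z']^*y$, where $z'$ is $z$ with $*$ replaced by $z_0$. It is therefore representable, which completes the chart.

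The extended chart gives a path $[g,x]^*q=E$. By (1), its restriction to $Y$ is $\gamma_Y$. This is the required equality in the homotopy fiber. ∎

### 4.3. Effective quotients

An *effective quotient* of $s$ consists of a small family $Y$, a fiberwise surjection $k:X\to Y$, an element $y:S(Y)$, and a path $\alpha:k^*y=s$. We require the maps
$$Y(\xi)\to\mathsf{Ext}_s(\xi),\qquad z\mapsto([k,z]^*y,\alpha)$$
to be embeddings.

**Theorem 4.6** (Contractible quotients). *If $s$ is Segal, then its type of effective quotients is contractible.*

*Proof.* Let $\mathcal D$ be the type consisting of an image $(Q,e)$, a pair $(q,\gamma)$ as in Lemma 4.3, and a chart on $(\mathrm{id}_X,s)$. Each of the three choices is contractible, so $\mathcal D$ is contractible. We exhibit the type of effective quotients as a retract of $\mathcal D$.

**Step 1: each element of $\mathcal D$ gives a quotient.** Write $f:X\to Q$ for the map of the chart. It is surjective, since $ef$ is homotopic to $\partial$. Lemma 4.5(2), applied to $E:\equiv e(x)$, gives
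$$([f,x]^*q,\gamma_X)=e(x)\qquad\text{for all }x:Q(\xi).\tag{4}$$
As $e$ is an embedding, $(Q,f,q,\gamma_X)$ is an effective quotient.

**Step 2: every quotient arises in this way.** Let $(Y,k,y,\alpha)$ be an effective quotient. By path induction, we may assume that $s\equiv k^*y$ and that $\alpha$ is $\mathsf{refl}$. Then $(Y,e_y)$ is an image. Choose $(q,\gamma)$ for this image.

There is a chart on $(k,y)$ in which $g$ is the identity and every $\kappa_z$ is $\mathsf{refl}$. Its restriction along $k$ is a chart on $(\mathrm{id}_X,s)$ with map $k$. We now have an element of $\mathcal D$, whose quotient is $(Y,k,q,\gamma_X)$.

Lemma 4.5 gives a path $\gamma_Y:q=y$ with $\mathsf{ap}_{k^*}\gamma_Y=\gamma_X$. This path identifies that quotient with $(Y,k,y,\mathsf{refl})$. ∎

The same charts control all other elementary weak equivalences out of $s$.

**Proposition 4.7** (Invariance of indiscernibility). *Let $k:X\to Y$ be a fiberwise surjection of small families, and let $y:S(Y)$. If $s:\equiv k^*y$ is Segal, then $k$ preserves indiscernibility.*

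*Proof.* Choose an image, a pair $(q,\gamma)$, and a chart on $(k,y)$. Restrict the chart to $X$. Define
$$\epsilon:Q(\xi)\to\mathsf{Ext}_y(\xi),\qquad\epsilon(x):\equiv([g,x]^*q,\gamma_Y).$$
By Lemma 4.5(1) and equation (4),
$$k^\sharp\epsilon(x)=([gk,x]^*q,\gamma_X)=e(x).$$
By Lemma 4.5(2), we have $\epsilon(e^{-1}k^\sharp E)=E$ for every representable $E$.

Every $x$ is merely of the form $e^{-1}\partial a$, and $\partial a\equiv k^\sharp\partial(ka)$. So $\epsilon$ takes representable values. It follows that $\epsilon e^{-1}$ is a two-sided inverse of $k^\sharp:\mathsf{Rep}_y(\xi)\to\mathsf{Rep}_s(\xi)$. In particular, $k^\sharp$ induces equivalences on indiscernibilities. ∎

## 5. From duplication to completion

We complete a structure one sort at a time, starting with the last. Each step changes the boundaries of the sorts that have already been completed. The following condition ensures that those sorts stay univalent.

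**Definition 5.1** (Local theories). A structure is *ready at $K$* if it is univalent at all sorts later than $K$. A theory is *local* if, for every elementary weak equivalence $M\to N$ at $K$ between models, $M$ is ready at $K$ if and only if $N$ is.

Locality is not automatic. Take the sorts $O$ and $A(x,y)$, with a predicate on the loops $A(x,x)$. A vertex with two loops, exactly one of which satisfies the predicate, is ready at $O$. If we duplicate the vertex, the two edges between the copies become indiscernible.

### 5.1. The cycle of conditions

Let $M=(B,X,s)$ and $c:X(t)$. The *duplication* $M[c]\to M$ is the elementary weak equivalence given by the map $X+(t=-)\to X$ that sends the new point to $c$.

**Theorem 5.2** (Duplication is equivalent to effectivity). *For a local theory, the following conditions are equivalent. Each is stated for all sorts $K$ and all models $M$ that are ready at $K$.*

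1. *Every duplication $M[c]\to M$ at $K$ preserves indiscernibility.*
2. *$M$ is Segal at $K$.*
3. *Every elementary weak equivalence at $K$ out of $M$ preserves indiscernibility.*
4. *There is an elementary weak equivalence at $K$ from $M$ to a structure that is univalent at $K$, and every such map is effective.*

*Proof.* (1)⇒(2). By locality, iterated duplications of $M$ are again ready models. So the composite $M[c_1]\cdots[c_n]\to M$ preserves indiscernibility.

Let $F$ be the set of the $n$ new points. The shape $X+^sF$ maps acyclically to the iterated inner sum. Hence $[\mathrm{id},c]^\sharp$ induces equivalences
$$(a\asymp b)\to\bigl(\partial(c,a)=_{\mathsf{Ext}_{\partial c}(\xi)}\partial(c,b)\bigr).$$
The maps $r$ of Lemma 4.2 are retractions of these, so they are equivalences too. Lemma 4.2 now applies.

(2)⇒(3) is Proposition 4.7.

(3)⇒(1). By locality, $M[c]$ is a ready model, so (3) applies to it.

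(2) and (3) together imply (4). Suppose $k$ preserves indiscernibility. Since $k$ is surjective, $e_y=k^\sharp\partial$ is an embedding exactly when $\partial$ is. Thus $k$ is effective exactly when its codomain is univalent at $K$. Existence follows from Theorem 4.6.

(4)⇒(3). Let $k:M\to M'$ be elementary at $K$. Then $M'$ is a ready model, so there is an elementary $f:M'\to N$ with $N$ univalent at $K$. Both $f$ and $fk$ are effective. In
$$(fka=fkb)\to(ka\asymp kb)\to(a\asymp b),$$
the first map and the composite are therefore equivalences. So is the second map. ∎

We call a theory *stable* if it is local and satisfies these conditions.

### 5.2. The completion theorem

**Theorem 5.3** (Contractible completions). *Every model of a stable theory has a contractible type of completions.*

*Proof.* List the sorts as $K_1,\dots,K_m$. For a model $M$, let $\mathcal C_j(M)$ be the type of weak equivalences $M\to N$ such that

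- $N$ has the same sorts as $M$ before $K_j$, and the morphism is the identity there;
- $N$ is univalent at $K_j,\dots,K_m$.

Then $\mathcal C_{m+1}(M)$ is the unit type, and $\mathcal C_1(M)$ is the type of completions. We show by downward induction that every $\mathcal C_j(M)$ is contractible.

Write $M=(B,X,s)$ at the sort $K_j$. An element of $\mathcal C_j(M)$ consists of a fiberwise surjection $k:X\to Y$, an element $y:S(Y)$, and a weak equivalence $s\to k^*y$ over $(B,X)$. The structure $(B,Y,y)$ must be ready at $K_j$ and univalent at $K_j$.

All these structures are models. By locality, $(B,Y,y)$ is ready exactly when $(B,X,k^*y)$ is. We insert the contractible type of pairs $(s',\alpha)$ with $\alpha:k^*y=s'$, and rearrange:
$$\mathcal C_j(M)\ \simeq\ \Sigma\bigl((s\to s'):\mathcal C_{j+1}(M)\bigr).\ \Sigma(Y,k,y).\ (k^*y=s')\times\bigl((B,Y,y)\text{ is univalent at }K_j\bigr).$$
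The base of this sum is contractible by induction.

For each $s'$ in the base, $(B,X,s')$ is a ready model. By Theorem 5.2, it is Segal, and univalence of $(B,Y,y)$ at $K_j$ is equivalent to effectivity. So the fiber over $s'$ is the type of effective quotients of $s'$. This type is contractible by Theorem 4.6. ∎

We write $\eta:M\to\overline M$ for the completion. It lives in the same universe as $M$.

**Corollary 5.4** (The univalence principle without splitting). *For models of a stable theory, the following hold.*

1. *Every weak equivalence between univalent models is a levelwise equivalence.*
2. *For every weak equivalence $g:M\to M'$, the type of weak equivalences $h:M'\to\overline M$ with $hg=\eta$ is contractible.*
3. *Two models are connected by a zigzag of weak equivalences if and only if their completions are equal.*

*Proof.* For (1), a weak equivalence $M\to N$ and the identity of $M$ are both completions of $M$, so they are equal.

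For (2), precomposition with $g$ maps the completions of $M'$ to the completions of $M$. Both types are contractible, so this map is an equivalence. It preserves the codomain, so it is an equivalence over each univalent $N$. Take $N:\equiv\overline M$.

For (3), the same map shows that $\overline M=\overline{M'}$ whenever there is a weak equivalence $M\to M'$. Conversely, equal completions give a zigzag of length two. ∎

### 5.3. Recognizing stable theories

Indiscernibilities are usually computed by a Yoneda argument. We show that a computation of this kind implies stability.

A *definable relation* on $K$ consists of a finite context and a first-order formula in that context. The variables of the context have sorts later than $K$, and may depend on a boundary $\xi$ and on two elements $a,b$ of sort $K$ over $\xi$. Write $\mathsf{Iso}(a,b)$ for the type of instances of the context that satisfy the formula.

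An elementary weak equivalence at $K$, or at an earlier sort, does not change the sorts in the context and preserves the formula. It therefore induces equivalences on the types $\mathsf{Iso}(a,b)$.

By Remark 2.4, every $E:\mathsf{Ext}_s(\xi)$ is a structure with a new point. So we have a type $\mathsf{Iso}_E(a,*)$, which is $\mathsf{Iso}(a,b)$ when $E$ is $\partial b$. Transporting an element $o:\mathsf{Iso}(a,a)$ gives maps
$$\mathsf{ev}_o:(a\asymp b)\to\mathsf{Iso}(a,b).$$

**Proposition 5.5** (Yoneda criterion). *Suppose that every sort $K$ has a definable relation with the following property. In each model that is ready at $K$, each element $a$ merely has an $o:\mathsf{Iso}(a,a)$ such that $\mathsf{ev}_o$ is an equivalence for all $b$. Then the theory is stable.*

*Proof.* The hypothesis makes $\Sigma(E:\mathsf{Rep}_s(\xi)).\,\mathsf{Iso}_E(a,*)$ contractible. So $\mathsf{ev}_o$ is an equivalence for every choice of $o$. It follows that a ready model is univalent at $K$ exactly when all the types $\Sigma_b\,\mathsf{Iso}(a,b)$ are contractible.

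An elementary weak equivalence at an earlier sort does not change these types, and it is surjective on boundaries. Downward induction on $K$ now proves locality.

For an elementary weak equivalence $k$ at $K$, the equivalences $\mathsf{Iso}_{k^\sharp E}(a,*)\simeq\mathsf{Iso}_E(ka,*)$ are natural in $E$. Hence $k^\sharp$ commutes with the maps $\mathsf{ev}$. Condition (3) of Theorem 5.2 follows by 2-out-of-3. ∎

**Corollary 5.6** (Examples). *The following theories are stable.*

1. *Every theory of height at most two.*
2. *Every theory of categories with finitely many additional relations on objects and arrows, provided that equality of arrows is a congruence for these relations. An example is the theory of dagger categories.*

*Proof.* If no sort depends on $K$, then the types $a\asymp b$ are contractible. We take the empty context and the true formula.

For a sort of rank zero in (1), the type $a\asymp b$ is a proposition in every ready model. It says that each relation has the same truth value at $a$ as at $b$, for every nonempty set of slots and all values of the other arguments. This is a first-order formula.

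In (2), take equality of arrows as the relation on the sort of arrows. It is equivalent to indiscernibility by the argument in Theorem 3.1.

A model that is ready at the sort of objects is a precategory with relations. An indiscernibility $a\asymp b$ is an identity-on-objects isomorphism between the two duplications that fixes the old arrows and preserves the relations. By the calculation (2), the isomorphisms of the underlying precategories are exactly the conjugations by isomorphisms $u:a\cong b$. Here $u$ is the image of $1_a:A(a,*)$.

Preservation of the relations is a first-order condition on $u$. We take $u$ as the context, this condition together with invertibility as the formula, and $o:\equiv1_a$. ∎

Proposition 5.5 has no restriction on the height. For bicategories, [4] identifies the indiscernibilities of objects with adjoint equivalences by a Yoneda argument. The criterion is designed to take calculations of this form as input; we do not repeat them here.

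## 6. Conclusions: what a signature can determine

**The two questions.** A signature always determines a notion of indiscernibility, but it does not always determine a quotient by that notion. Univalent completions can fail to exist (Theorem 3.1) and can fail to be unique (Theorem 3.4). These failures first occur in heights three and four, respectively. For stable theories, both theorems of [2] recalled in the introduction hold (Theorem 5.3 and Corollary 5.4).

**Returning to HoTT.** Strict equality is used to build the diagram $R$ and the charts, but the final statements do not depend on it. For a fixed signature, we can replace strict fibers by homotopy fibers using (A). The statements then unfold to inner types. Since 2LTT is conservative over its inner level [5, Proposition 2.19], each signature gives a theorem of ordinary HoTT.

**What remains open.** The counterexamples apply to the full setting of [4], which includes finite signatures. The positive results are proved only for finite signatures, and the characterization in Theorem 5.2 assumes locality.

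The universal property in Corollary 5.4 concerns weak equivalences. By Remark 3.2, it cannot extend to all morphisms. It would be interesting to determine the largest class of morphisms to which it does extend.
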